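# Depth-optimal teleportation-assisted routing for commuting quantum gates

Claude

*Autonomous unpublished manuscript*

## Abstract

Idle qubits of a processor can be used to teleport gates and so shorten a routed circuit. The Routing with Teleported Gates (RTG) heuristic of Babu et al. obtains depth reductions of 10–25% in this way on the heavy-hexagon topology. We determine how much idle qubits can achieve for diagonal two-qubit gates, which form the entangling part of QAOA, graph-state and IQP circuits. Our method, Routing with Replicated Qubits (RRQ), teleports copies of each data qubit to many regions at once. It executes any $m$ such gates on $n$ data qubits in depth

$$O\!\left(\frac{n}{\sqrt N}+\frac{n\sqrt m}{N}\right)$$

on a heavy-hexagon or square lattice of $N$ qubits, for $Cn\le N\le n^2/\log^2 n$ with $C$ a constant. For $m=O(N)$ this worst-case depth is optimal among all dynamic circuits. For larger $m$ it is optimal among all circuits in which each gate angle enters one physical gate. We also prove that every router that keeps one copy of each data qubit, RTG included, needs depth $\Omega\big((n/\sqrt N)\sqrt{d/\log d}\big)$ on most graphs with $m=dn$ edges, for large $d$. The gain over such routers can therefore be polynomial in $n$. Case studies treat QAOA and sparse IQP circuits. For the latter, the known lattice depth $O(\sqrt n\log n)$ drops to $O(\sqrt{n\log n})$ on $O(n)$ qubits. All results are analytical and asymptotic.

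## 1. Introduction

A quantum algorithm may call for a gate between any two of its qubits, whereas a superconducting processor couples only neighbours on a planar lattice. Routing closes this gap, and it often accounts for most of the depth of the compiled circuit.

The usual tool is the SWAP gate, placed by heuristics such as SABRE [1]. On a square lattice, any layer of disjoint gates on $n$ qubits can be routed in depth $O(\sqrt n)$ [2, 3]. Commuting gates whose interaction graph has maximum degree $\Delta$ therefore take depth $O(\Delta\sqrt n)$. Swap networks take depth $O(n)$ for any graph [4]. Recent work improves the constant of the linear bound for CZ circuits [5] and tailors the SWAP layers to sparse instances [6].

Gate teleportation [7, 8] offers a second tool. With mid-circuit measurement and feed-forward, a gate between distant qubits takes constant depth, given a path of auxiliary qubits between them [9]. The same is true of fan-out, and hence of a whole star of gates such as the Deutsch–Jozsa parity oracle [10]. Fan-out lets commuting gates run in parallel [11]. On a planar chip with $\Theta(n^2)$ qubits, a permutation [12] or a dense QAOA round [13] takes constant depth. Bäumer and Woerner ask for general bounds relating depth to the number of auxiliary qubits [10].

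Several routers use teleportation. Hillmich et al. add teleportation channels to a mapping search [14], and Devulapalli et al. bound the advantage of teleportation for permutations [15]. Beverland et al. teleport CNOT gates along edge-disjoint paths, with worst-case depth $\Theta(\sqrt n)$ per layer on $O(n)$ qubits [16]. Our starting point is the RTG method of Babu et al. [17]. It adds selected virtual edges to the coupling map, routes with SABRE, and reports 10–25% lower depth on benchmarks of up to 15 qubits. It carries no performance guarantee. In all of these routers, a data qubit is in one place at a time.

We show that this last feature costs a factor that grows with the problem, and we give a router that is optimal up to a constant. Table 1 summarizes the results. To our knowledge, the bound $O(\sqrt m+\sqrt n)$ is new already for $N=\Theta(n)$, where the previous bounds were $O(\min\{n,\Delta\sqrt n\})$.

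| Router | Worst-case depth | Theorem |
|---|---|---|
| any SWAP router | $\Omega\big(\sqrt{m/\log d}\big)$ | 3 |
| any single-copy router, including RTG | $\Omega\big(\sqrt{m/(\rho\log d)}\big)$ | 3 |
| **RRQ** | $O\big(\sqrt m/\rho+\sqrt{n/\rho}\big)$ | 1 |
| any single-use circuit | $\Omega\big(\sqrt m/\rho+\sqrt{n/\rho}\big)$ | 2 |
| any dynamic circuit | $\Omega\big(\sqrt{n/\rho}\big)$ | 2 |

**Table 1.** Depth for $m=dn$ diagonal gates on $n$ data qubits, with $N=\rho n$ physical qubits. The router classes are defined in Section 3.

Several ingredients are borrowed. The teleportation primitives are standard [8, 10, 11]. Row and column broadcasts, cyclic shifts of blocks, and trading replication for communication come from parallel linear algebra [18–20]. The entanglement argument for Theorem 2(a) is of a known type [21]. Theorem 2(b) combines a dimension count in the style of Nechiporuk [22] with a counting argument related to that for sparse matrix–vector multiplication in external memory [23].

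Section 2 describes the model and the RRQ method. Sections 3.1–3.3 prove its depth bound, its optimality and its separation from earlier routers. Sections 3.4 and 3.5 contain the case studies.

## 2. Methods

**Topology.** We divide the processor into a $K\times K$ array of *tiles*. A tile is a connected set of $q$ qubits, where $q$ is a sufficiently large constant, so $N=qK^2$. Tiles that share a side are joined by at least one coupler, and there are no other couplers between tiles.

The heavy-hexagon lattice has this form. A tile consists of $4b$ consecutive qubits from each of two consecutive rows, together with the $2b$ bridge qubits directly below them, so $q=10b$. The square lattice has this form too. Any patch of bounded aspect ratio contains such an array with $K=\Theta(\sqrt N)$, and is contained in one. An operation on a bounded number of qubits in neighbouring tiles takes $O(1)$ layers using local SWAPs, and all tiles can do this in parallel.

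**Depth.** A layer of a *dynamic circuit* consists of disjoint one-qubit operations and two-qubit operations on coupled qubits. These may include measurements and resets, and may depend on all earlier outcomes. Auxiliary qubits start in $|0\rangle$. Depth is the number of layers. If operation times, including feed-forward, are fixed constants, it agrees up to a constant factor with the temporal depth of Ref. [17].

**Task.** A *diagonal stage* is specified by a graph $G$ on the $n$ data qubits, with $m$ edges and a diagonal two-qubit gate on each edge. The main example is

$$U_G(\theta)=\prod_{e=\{u,v\}\in E(G)}\exp(-i\theta_eZ_uZ_v/2).\tag{1}$$

**Teleported copies.** Throughout RRQ the data qubits stay in place. Between primitives, the state has the form

$$\sum_{x\in\{0,1\}^n}\psi_x\,e^{i\varphi(x)}\,|x\rangle\,|w(x)\rangle,\tag{2}$$

where each auxiliary bit of $w(x)$ is either $0$ or equal to $x_v$ for a known $v$. In the second case we call that qubit a *copy* of $v$. Three primitives of depth $O(1)$ preserve this form.

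*Broadcast.* Take a path of tiles, one of which contains $v$ or a copy of it. Use a CNOT to copy it to a bus qubit in that tile, and prepare a bus qubit in $|+\rangle$ in every other tile of the path. Measure $Z\otimes Z$ on consecutive bus qubits. The outcomes are uniform and independent of $x$. They leave the $i$-th bus qubit in $|x_v\oplus t_i\rangle$, where $t_i$ is the parity of the outcomes between it and the source. After $X^{t_i}$ is applied, every bus qubit is a copy of $v$.

*Erase.* Measure a copy of $v$ in the $X$ basis and reset it. The outcome $t$ multiplies the term $x$ by $(-1)^{tx_v}$, which is undone by $Z^t$ on data qubit $v$. Any number of copies can be erased together.

*Apply.* A diagonal gate applied to copies of $u$ and $v$ in one tile changes $\varphi$ exactly as it would on $u$ and $v$ themselves.

After a broadcast, any tile on the path may keep a copy by a CNOT, and the bus is then erased. If a single tile keeps one, we speak of a *transfer*. Broadcasts run in parallel if each tile lies on a bounded number of paths. If we apply every gate once and erase all copies, Eq. (2) shows that we have implemented the stage exactly, for all measurement outcomes.

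**Delivering copies.** The first subroutine uses the idle part of a square as a crossbar.

**Lemma 1.** *Let $R$ consist of the first $b$ columns of an $a\times a$ square of tiles. Suppose each tile of $R$ holds at most one source copy and requests a copy of at most one source. Then all requests can be served in depth $O(b)$, using only the square.*

*Proof.* Suppose first that no source is requested twice. Form a bipartite multigraph with one edge per request, from the row of its source to the row of its destination. The degrees are at most $b$, so by Kőnig's edge-colouring theorem the edges split into $b$ matchings.

Within a matching, serve a request from row $i$ to row $j$ by three transfers: along row $i$ to column $i$, along that column to row $j$, and along row $j$ to the destination. In each of the three steps the paths are disjoint. A matching thus takes depth $O(1)$.

In general, order $R$ along a path that snakes through its rows. Give each requested source an interval of this path whose length is its number of requests. Use the first case to send each source to the start of its interval, and broadcast along all intervals. Then use the first case again to send the resulting copies to the requesting tiles. Erase the intermediate copies. ∎

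**Executing the gates of a square.** The second subroutine runs $X$ gates in depth proportional to $\sqrt X$.

**Lemma 2.** *Let $L$ be a power of two. Suppose each tile of an $L\times L$ square holds at most one "left" and at most one "right" copy. Then any $X$ diagonal gates on distinct left–right pairs can be applied in depth $O(L+\sqrt X)$, using only the square.*

*Proof.* If $X\le L^2$, give each gate its own tile, deliver its two operands by Lemma 1, apply it, and erase the operands. This takes depth $O(L)$. We call this the sparse case.

Now let $L^2<X\le L^4$. We show how to apply at least half of the gates in depth $O(\sqrt X)$. Repeating this until the sparse case is reached gives a geometric series, and proves the lemma.

Let $h$ be the least power of two with $h^2\ge X/L^2$. Then $2\le h\le L$ and $Lh<2\sqrt X$. Put $g=h^2$ and $s=L^2/g$. Add dummies so that each side has $L^2$ copies. Split each side, independently and uniformly at random, into $g$ groups of size $s$. A *block* is the set of gates between one left group and one right group. Call it *light* if it has at most $12s$ gates.

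Fix a gate. At most $2L^2$ other gates share an operand with it, and each of them falls in its block with probability at most $1/g$. Each remaining gate does so with probability at most $1/g^2$. Since $X\le gL^2$, the expected number of other gates in its block is at most

$$2L^2/g+X/g^2\le 3s.$$

By Markov's inequality, its block fails to be light with probability at most $1/4$. Applying the inequality again, with probability at least $1/2$ the light blocks contain at least half of all gates. Fix such a partition.

Cut the square into $g$ subsquares of side $L/h$, each with $s$ tiles. As $h$ is even, they can be numbered along a cycle in which consecutive subsquares share a side. By Lemma 1, deliver the $i$-th left group and the $i$-th right group to subsquare $i$. Then repeat the following two steps $g$ times.

1. Each subsquare whose current block is light executes it, by at most 12 uses of the sparse case. This takes depth $O(L/h)$.
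2. Each subsquare transfers its right group to the next subsquare and erases the old copies. Sending one copy per row or column at a time, this also takes depth $O(L/h)$.

Every left group meets every right group exactly once. The total depth is $O(L+gL/h)=O(Lh)=O(\sqrt X)$. Finally, erase the delivered groups. ∎

**The RRQ method.** Assume that $n$ is large and

$$7\sqrt n\le K\le n/\log_2 n.\tag{3}$$

Round $K$ down to a power of two, which leaves $K^2\ge12n$. Let $L$ be the least power of two with $L\ge12n/K$. Then $12\log_2n\le L\le K$. Put $g=K/L$ and view the array as a $g\times g$ arrangement of $L\times L$ squares. Place the data qubits in distinct tiles of the first $L$ columns. This layout does not depend on the gates.

1. **Clone.** Call one operand of each gate left and the other right, and let $\delta=\lceil m/n\rceil$. Divide the gates in which a qubit is the left operand into as few sets of size at most $\delta$ as possible. Each set defines a *left clone* of that qubit. Define right clones likewise. Each side has at most $m/\delta+n\le2n$ clones.
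2. **Group.** Assign each clone independently to one of $g$ groups on its side. Repeat until the bounds of Lemma 3 below hold.
3. **Deliver.** Use Lemma 1 with $a=K$ and $b=L$, once for each side. Bring one copy for each clone in left group $I$, and one for each clone in right group $I$, to square $(I,1)$.
4. **Replicate.** For $t=1,\dots,L$, do the following in all rows $i$ at once. Broadcast the left copy in tile $(i,t)$ along row $i$, and keep it in the tiles $(i,t+jL)$ for $0\le j<g$. Transfer the right copy in tile $(i,t)$ to tile $(i,i)$, broadcast it along column $i$, and keep it in the tiles $(t+jL,i)$, in a fresh register. Square $(I,J)$ now holds left group $I$ and right group $J$.
5. **Execute.** In all squares at once, apply the gates between the two groups by Lemma 2. Then erase all copies.

The subroutines are nested to a fixed depth, and each uses a bounded number of qubits per tile. A constant $q$ therefore suffices.

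## 3. Results

### 3.1. Depth on the heavy-hexagon topology

We first show that the grouping step balances the load, whatever the graph.

**Lemma 3.** *With probability at least $1/2$, every group in step 2 has at most $L^2$ clones, and every pair of a left and a right group is joined by at most $X=145L^2(1+m/K^2)$ gates.*

*Proof.* We use the following Chernoff bound. If $Y$ is a sum of independent variables with values in $[0,w]$, and $t\ge6\,\mathbb EY$, then $\Pr[Y\ge t]\le2^{-t/w}$. Note that $2^{-L}\le n^{-12}$.

The expected size of a group is at most $2n/g=2nL/K\le L^2/6$. The size thus exceeds $L^2$ with probability at most $2^{-L}$.

Let $w=\max\{6\delta/g,L\}$. A given right clone has more than $w$ neighbours in a given left group with probability at most $2^{-L}$.

Fix left groups for which none of these failures occurs. The number of gates between left group $I$ and right group $J$ is now a sum of independent terms in $[0,w]$, one for each right clone. Its mean is at most $\delta L^2/g$. Except with probability $2^{-L}$, it is at most

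$$\max\{6\delta L^2/g,\;wL\}\le L^2(1+6\delta/g).$$

This is at most $X$, because $1/g<24n/K^2$ and $\delta n\le m+K^2$. There are at most $2g+2ng+g^2\le5n^2$ bad events, so a union bound finishes the proof. ∎

**Theorem 1.** *Under condition (3), RRQ implements every diagonal stage with $m$ gates exactly, in depth*

$$O\!\left(\frac nK+\frac{n\sqrt m}{K^2}\right)=O\!\left(\frac n{\sqrt N}+\frac{n\sqrt m}{N}\right).\tag{4}$$

*The circuit is found in expected polynomial time. It applies each input gate once, and otherwise uses only Clifford gates, measurements, resets and Pauli feed-forward.*

*Proof.* Each gate belongs to exactly one pair of groups and is applied once, so Eq. (2) gives correctness. Steps 3 and 4 take depth $O(L)$. By Lemmas 2 and 3, step 5 takes depth $O(L+\sqrt X)=O(L(1+\sqrt m/K))$. Now use $L<24n/K$. Each random choice can be checked efficiently and succeeds with probability at least $1/2$. The edge colourings take polynomial time. ∎

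The data qubits never move, so stages can be concatenated and interleaved with single-qubit gates. Every two-qubit gate is a product of three $ZZ$ rotations and single-qubit gates [24]. An arbitrary circuit of depth $D$ is therefore routed in depth $O(Dn/\sqrt N)$. The main content of Eq. (4) is that, up to a constant, $N$ diagonal gates cost no more than one such layer.

### 3.2. Optimality

Call a dynamic circuit for $U_G(\theta)$ *single-use* if it is correct for all $\theta\in\mathbb R^m$ and depends on $\theta$ only as follows. Along every sequence of measurement outcomes, each angle $\theta_e$ enters exactly one gate, and it does so continuously. All other operations are arbitrary.

This class contains routing by SWAPs, state teleportation and gate teleportation. It also contains fan-out constructions, parity encodings with one rotation per edge, and RRQ. In the lower bounds, the input and output layouts may be chosen freely for each graph.

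**Theorem 2.** *Let $n$ be large and $K^2\ge n$.*

*(a) Some diagonal stage with at most $n$ gates requires depth $\Omega(n/K)$ in every dynamic circuit.*

*(b) There are constants $\varepsilon,C>0$ such that the following holds for $m\ge CK^2$. For all but a fraction $4^{-m}$ of the graphs $G$ with $n$ vertices and $m$ edges, every single-use circuit for $U_G(\theta)$ has depth greater than $\varepsilon n\sqrt m/K^2$.*

For $m<CK^2$ the first term of Eq. (4) dominates, and part (a) applies. For larger $m$ the second term dominates, and part (b) applies. Hence, under condition (3) and for $n\le m\le\binom n2$, the optimal single-use depth for the worst stage with at most $m$ gates is

$$\Theta\!\left(\frac n{\sqrt N}+\frac{n\sqrt m}{N}\right).$$

*Proof of (a).* For every large even order there is a cubic graph in which each bisection cuts a constant fraction of the edges [25]. Take such a graph on $2\lfloor n/3\rfloor$ of the data qubits. Set all angles to $\pi/2$, and take the input $|+\rangle^{\otimes n}$.

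Fix a sequence of outcomes of nonzero probability, including a final measurement of the auxiliary qubits. List the physical qubits tile by tile and column by column. Cut the list so that each side contains the outputs of half of the graph's vertices. Only $O(K)$ couplers cross this cut. An operation on one of them multiplies the Schmidt rank by at most 4, and other operations do not increase it. After $T$ layers the rank is at most $2^{O(KT)}$.

The cut is crossed by $\Omega(n)$ edges of the graph. Each edge touches, or is joined by an edge to, at most 12 others. A greedy choice therefore gives an induced matching of $\mu=\Omega(n)$ crossing edges. Projecting all other data qubits onto $|0\rangle$ leaves $\mu$ entangled pairs across the cut. The rank is thus at least $2^\mu$, and $T=\Omega(n/K)$. ∎

For part (b) we view the circuit as a three-dimensional object. Consider a single-use circuit of depth $T$, and put $V=K^2T$. Fix a sequence of outcomes whose Kraus operator is nonzero for some $\theta$. We include the outcomes of resets and of a final measurement of the auxiliary qubits. The circuit implements a unitary, so this Kraus operator equals $\alpha(\theta)U_G(\theta)$ for a scalar $\alpha(\theta)$. By continuity, $\alpha$ is nonzero on an open set.

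The Kraus operator is a tensor network with $2n$ open legs. Insert identities on idle qubits, and absorb the initial and final auxiliary states into the adjacent operations. Assign each operation to a *cell*, consisting of its layer and the tile of one of its qubits. For a set $B$ of cells, define:

- $r_B$, the number of wires leaving the operations in $B$, including open legs;
- $E_B$, the set of edges of $G$ whose angles enter in $B$;
- $S_B$, the set of endpoints of these edges.

**Lemma 4.** $|S_B|\le2r_B$.

*Proof.* Vary the angles in $E_B$ over an open set on which $\alpha\ne0$, keeping the other angles fixed. The operations in $B$ contract to a vector in a space of dimension $2^{r_B}$. The rest of the network is a fixed linear map applied to this vector. The resulting operators $U_G(\theta)$ therefore span a space of dimension at most $2^{r_B}$.

Since $U_G$ is analytic, this space also contains the operators obtained for all other values of the angles in $E_B$. Choose these angles in $\{0,\pi\}$. Up to phases and a fixed unitary, we obtain $\prod_{\{u,v\}\in F}Z_uZ_v$ for every $F\subseteq E_B$.

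The graph $(S_B,E_B)$ has no isolated vertices, so it has a spanning forest with at least $|S_B|/2$ edges. Distinct subsets of the forest give distinct Pauli strings, which are linearly independent. Hence $2^{|S_B|/2}\le2^{r_B}$. ∎

*Proof of (b).* Let $d=m/n\ge C$ and $T=\lfloor\varepsilon n\sqrt m/K^2\rfloor$, with $\varepsilon\le1$. We may assume $T\ge1$. We count the graphs that have a single-use circuit of depth $T$, padding shallower circuits with idle layers.

Cut the $K\times K\times T$ array of cells into *boxes* by a cubic grid of spacing $\ell$. Each cell meets $O(1)$ wires, and a wire joins cells at distance $O(1)$. So $r_B=O(\ell^2)$ for each box. The interior walls have total area less than $3V/\ell$, so $\sum_Br_B\le O(V/\ell)+2n$. By Lemma 4, there is a constant $c$ with

$$|S_B|\le c\,\ell^2,\qquad\sum_B|S_B|\le cV/\ell+4n.\tag{5}$$

Use nested grids of spacings $\ell_j=2^j\ell_0$, where $\ell_0=\lceil n/\sqrt m\rceil\le2n/\sqrt m$. Stop at the first level $j=J$ that has a single box. From $n\le K^2\le m$ we get $K/\ell_0\le d$ and $T/\ell_0\le d$. Hence $J\le1+\log_2d$.

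We now encode all the sets $S_B$, from the top level down. The top set takes $n$ bits. A box $B$ above level 0 has at most eight children. Their sets are subsets of $S_B$, so each takes $|S_B|$ bits. By Eq. (5) and $V\le\varepsilon n\sqrt m$, the total length is at most

$$n+8\sum_{j=1}^J\left(\frac{cV}{\ell_j}+4n\right)\le8c\varepsilon m+n(33+32\log_2d).$$

This is at most $m$ when $\varepsilon$ is small and $C$ is large. The code can be read from left to right without separators. There are thus at most $2^m$ possibilities for the family of level-0 sets.

Every edge of $G$ lies within one level-0 set. By Eq. (5), the number $P$ of pairs that do so satisfies

$$P\le\tfrac12c\,\ell_0^2\left(\frac{cV}{\ell_0}+4n\right)\le c^2\varepsilon n^2+\frac{8cn^2}{d}\le\frac M8,\qquad M=\binom n2,$$

again for small $\varepsilon$ and large $C$. A given family is therefore compatible with at most $\binom Pm\le8^{-m}\binom Mm$ graphs. Summing over the $2^m$ families proves the claim. ∎

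### 3.3. Comparison with SWAP routing and RTG

A *single-copy router* keeps each data qubit on one physical qubit at a time. In each step it chooses paths of tiles, with a bounded number passing through any tile. A path either moves or exchanges the data qubits at its ends, or executes a gate between them. Each data qubit takes part in at most one gate per step, and every edge of $G$ must be executed. A step counts as one layer, however long its paths are.

This covers RTG with any choice of layout and virtual edges, as well as the routing schemes of Refs. [14–16]. A *SWAP router* is the special case in which each path has at most two tiles.

**Theorem 3.** *Let $K^2\ge n$, and let $d=m/n$ exceed a sufficiently large constant. For all but a fraction $2d^{-6}$ of the graphs with $n$ vertices and $m$ edges, every single-copy router needs*

$$\Omega\!\left(\frac nK\sqrt{\frac d{\log d}}\right)$$

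*steps, and every SWAP router needs $\Omega\big(\sqrt{m/\log d}\big)$ steps.*

*Proof.* Put $\lambda=8\ln d$ and $s_0=(n/d)\ln d$.

*Small sets are sparse.* Choose $G$ uniformly at random. For $s\le s_0$, let $y=ds/n$ and $t=\lceil\lambda s\rceil$. Note that $ey/\lambda\le e/8<1/e$. The probability that some $s$ vertices span at least $\lambda s$ edges is at most

$$\binom ns\binom{\binom s2}{t}\left(\frac m{\binom n2}\right)^t\le\left[\frac{ed}{y}\left(\frac{ey}\lambda\right)^{\lambda}\right]^s\le\left[\frac{e^3d\,e^{-\lambda}}{\lambda}\right]^s\le d^{-6s}.$$

Sum over $s\ge1$. Except with probability $2d^{-6}$, every set $S$ with $|S|\le s_0$ spans at most $\lambda|S|$ edges. Fix such a graph.

Suppose that the gates of some time window all lie within sets of size at most $s_0$, and that these sets have total size $O(n)$. Then the window executes $O(\lambda n)$ edges. If this holds for every window of $w$ steps, the router needs $\Omega(wd/\lambda)$ steps, as $d/\lambda$ is large.

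It remains to find such sets. Let $r=s_0/c_1$ for a large constant $c_1$. Since $s_0>2\ln d$, we have $r\ge q$ for large $d$.

*SWAP routers.* Take $w=\lfloor\sqrt r\rfloor$ and cut the array into squares of side $w$. For each square, take the data qubits that are within distance $w+1$ of it when the window starts. These sets contain the operands of all gates in the window. Each has size $O(r)$, which is at most $s_0$, and each qubit lies in $O(1)$ of them. The bound is $\Omega(\sqrt r\,d/\lambda)=\Omega(\sqrt{m/\log d})$.

*Single-copy routers.* Let $a$ be the least power of two with $a\ge K\sqrt{r/n}$, and put $w=\lfloor r/a\rfloor$. At the start of a window, cut the array into squares of side $a$. Their total perimeter is $O(K^2/a)=O(na/r)$.

Split a square into four, repeatedly, whenever it contains more than $r$ data qubits. At each side length $a/2^j$, fewer than $n/r$ squares are split. The total perimeter therefore remains $O(na/r)$.

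For each final square, take the data qubits that lie in it during the window, or that share a gate with a qubit lying in it at the time of that gate. Each of these was there at the start or is accounted for by a path crossing the boundary. The number of crossing paths per step is at most proportional to the perimeter. Each set thus has size $r+O(aw)=O(r)$, which is at most $s_0$. The total size is $n+O(wna/r)=O(n)$.

If $w\ge1$, the number of steps is

$$\Omega\!\left(\frac ra\cdot\frac d\lambda\right)=\Omega\!\left(\frac{\sqrt{rn}}K\cdot\frac d\lambda\right)=\Omega\!\left(\frac nK\sqrt{\frac d{\log d}}\right).$$

If $w=0$, then $\sqrt{rn}<2K$ and the claimed bound is $O(d)$. It holds because a step executes at most $n/2$ gates. ∎

### 3.4. Case study 1: QAOA

A QAOA round for a weighted Max-Cut or other quadratic binary problem is one diagonal stage followed by single-qubit gates. By Theorem 1, $p$ rounds on any graph with $m$ edges take depth $O\big(p(n/\sqrt N+n\sqrt m/N)\big)$. No assumption on the maximum degree is needed.

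For the graphs of Theorem 3, dividing the two bounds gives

$$\frac{\text{depth of RRQ}}{\text{depth of any single-copy router}}=O\!\left(\sqrt{\frac{\log d}{d}}+\sqrt{\frac{n\log d}{N}}\right)\tag{6}$$

for one cost stage. The relative depth reduction, measured against RTG itself, therefore tends to 100% whenever $d\to\infty$ and $N/(n\log d)\to\infty$ within range (3). Table 2 gives examples.

| $d$ | $N$ | SWAP routers need | Single-copy routers need | RRQ achieves |
|---|---|---|---|---|
| $n^{1/2}$ | $\Theta(n)$ | $n^{3/4}/\sqrt{\log n}$ | $n^{3/4}/\sqrt{\log n}$ | $n^{3/4}$ |
| $n^{1/2}$ | $n^{3/2}$ | $n^{3/4}/\sqrt{\log n}$ | $n^{1/2}/\sqrt{\log n}$ | $n^{1/4}$ |
| $n^{3/4}$ | $n^{7/4}$ | $n^{7/8}/\sqrt{\log n}$ | $n^{1/2}/\sqrt{\log n}$ | $n^{1/8}$ |

**Table 2.** Depth of one cost stage on most graphs with $dn$ edges, up to constant factors. In the first row, the earlier general constructions [2–4, 16] give $O(n)$.

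For graphs of bounded maximum degree, replication gains at most a constant factor in the worst case. There the crossbar paths of Lemma 1 already give depth $O(n/\sqrt N)$.

### 3.5. Case study 2: graph states and sparse IQP circuits

A graph state is one stage of CZ gates applied to $|+\rangle^{\otimes n}$, so Eq. (4) bounds its preparation depth. With $N=\Theta(m)$ qubits, in range (3), the depth is $O(n/\sqrt m)$. This is optimal in the worst case among all dynamic circuits, by the proof of Theorem 2(a), since rotations by $\pi/2$ are CZ gates up to single-qubit gates.

The sparse IQP circuits of Bremner, Montanaro and Shepherd have $O(n\log n)$ diagonal gates with high probability. Their lattice implementation has depth $O(\sqrt n\log n)$ without auxiliary qubits [26], and this bound is still in use [27]. Theorem 1 gives depth $O(\sqrt{n\log n})$ on $O(n)$ qubits, and depth $O(\sqrt{n/\log n})$ on $O(n\log n)$ qubits.

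The first of these bounds needs no measurements. Put a left and a right copy of every data qubit in one square of side $L=\Theta(\sqrt n)$, and apply Lemma 2 directly, with the following changes.

- Lemma 1 is used only with $a=b$. Its two permutation steps can be done by $O(b)$ layers of SWAPs [2].
- Each interval of the snake is a connected region of diameter $O(b)$. A tree of CNOTs fills it in depth $O(b)$.
- The right groups are moved by SWAPs instead of being copied. They return to their places after one cycle.
- Each remaining erasure is replaced by the inverse of the circuit that made the copies.

All depth estimates are unchanged. Thus any $m$ diagonal two-qubit gates have a unitary nearest-neighbour circuit of depth $O(\sqrt n+\sqrt m)$ on $O(n)$ qubits.

## 4. Conclusions

We have determined the worst-case cost of routing diagonal two-qubit gates with teleportation on heavy-hexagon and square lattices. Up to $N$ gates can be executed in depth $O(n/\sqrt N)$, and no dynamic circuit does better in general. Beyond that point, the optimal product of qubit number and depth for single-use circuits is $\Theta(n\sqrt m)$. Routers that teleport gates one pair at a time cannot reach these bounds when the graph has high degree and many qubits are idle. The additional gain comes from having a data qubit present in many regions at once.

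The results have limits. The constants are large and have not been optimized, and we claim no improvement on the particular 9–15 qubit instances of Ref. [17]. We have not modelled noise, and we count feed-forward as a constant-time operation. RRQ makes many mid-circuit measurements, so lower depth need not mean higher fidelity on present devices.

Two mathematical questions remain open. One is whether Theorem 2(b) extends to circuits that reuse angles or exploit special values of them. The other is the exact depth for $N>n^2/\log^2n$, where running RRQ on part of the lattice gives $O(\log^2n)$.
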